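\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\zp}{\z_p}
\newcommand{\qp}{\q_p}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Cycle trees mod $p^n$]
{The Cycle Trees of Polynomial Mappings Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, and let $f\in\z[x]$ have degree at least two.  The
cycles of $f$ modulo the powers of $p$ form a labeled tree.  We determine
exactly which trees occur, construct a polynomial for each, and compute
the tree of every given $f$.  This solves three problems of desJardins
and Zieve.  We also show that the cycle counts of a polynomial mapping in
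any number of variables have a rational generating function.
\end{abstract}


\maketitle


\section{Introduction}

Let $p$ be a prime and let $f\in\z[x]$.  Every cycle of $f$ mod $p^{n+1}$
reduces to a cycle mod $p^n$, so the cycles for all $n\ge0$, labeled with
their lengths, form a rooted tree.  DesJardins and Zieve \cite[\S5]{DZ}
asked which trees occur, how to build a polynomial with a given tree, and
how to find the tree of a given polynomial.  For odd $p$ they found rules
restricting the lifts of a cycle, which determine the tree of most
polynomials from finitely many levels.  These rules are necessary
conditions only, and for some cycles they say nothing past a certain
level.  The resulting algorithm omits the polynomials having a periodic
orbit in $\zp$ whose multiplier is a root of unity.

We answer all three questions, for every prime.  Theorem~\ref{main}, in
Section~\ref{list}, lists the trees which occur.  Each is assembled from
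fractional linear maps of finite order and explicit piecewise linear
functions of the valuation, and the list is the same over $\z$ as over
$\zp$.  Section~\ref{necessity} shows that the list is complete, and
Section~\ref{sufficiency} constructs the polynomials.
Theorem~\ref{algorithm}, in Section~\ref{analysis}, finds the tree of any
nonlinear $f\in\z[x]$, in polynomial time when $p$ is fixed.  Finally,
Theorem~\ref{rational}, in Section~\ref{several}, treats polynomial
mappings in any number of variables over the integers of any finite
extension of $\qp$: the numbers of cycles, of all lengths at all levels,
are the coefficients of finitely many rational functions.

The lifting rules were extended to $p=2$ by A.~Fan and Liao \cite{FL},
and to finite extensions of $\qp$ by S.~Fan and Liao \cite{SFL}; these
papers deduce a decomposition into periodic orbits, minimal subsystems
and attracting basins.  The possible lengths of periodic orbits were
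studied by Pezda \cite{Pe} and Zieve \cite{Z}.  Complete descriptions
have been given for special families, among them linear polynomials
\cite{FLYZ}, quadratics when $p=2$ \cite{FL}, and monomials when $p\le5$
\cite{JK}.  In several variables over $\zp$, Mallahi Karai and Wei\ss{}
\cite{MW} showed that the period mod $p^n$ of a single point is either
bounded or of order $p^n$.  Other borrowed ideas are credited where we
use them.


\section{Notation}

We write $v$ for the valuation on $\overline{\q}_p$ with $v(p)=1$, and we
put $D=p\zp$.  A {\em ball of level $n$} is a congruence class mod $p^n$.
The balls in $D$ form a rooted tree, whose automorphisms are the
isometries of $D$.  Let $\mm=(p,x)$ be the maximal ideal of $\zp[[x]]$.
Elements of $\mm$ map $D$ to $D$ and can be composed; $g^i$ denotes an
iterate.  The {\em roots} of a series are its roots of positive valuation
in $\overline{\q}_p$.  For $h\in\zp[[x]]$ we put
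\[
h[x,X]=\frac{h(X)-h(x)}{X-x}\in\zp[[x,X]].
\]

For each cycle of $f$ mod $p$, of length $k$, we choose an integer $a$ on
the cycle and call $g(x)=f^k(a+x)-a\in\mm$ its {\em return series}.  For
any $g\in\mm$, let $T(g)$ be the labeled tree of cycles of $g$ on the
balls in $D$.  The part of the tree of $f$ rooted at our $k$-cycle is
$T(g)$ with all labels multiplied by $k$.

The {\em constant ray} is the infinite path labeled $1,1,1,\dots$, and a
{\em growing ray} is an infinite path labeled $\ell,\ell p,\ell
p^2,\dots$.  If $p\mid g'(0)$, then $g$ contracts $D$ and $T(g)$ is the
constant ray.  Otherwise $g$ is an isometry of $D$, and we call it {\em
invertible}.


\section{Cycle lengths}
\label{lengths}

In this section we put the lifting rules of \cite{DZ} and \cite{FL} into
the form we need.  Let $g\in\mm$ be invertible, and put
$\Phi_m=\sum_{i=0}^{m-1}g^i[x,g(x)]$.  Then
\begin{equation}
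\label{phi}
g^m(x)-x=(g(x)-x)\Phi_m(x),\qquad
\Phi_m\equiv\sum_{i=0}^{m-1}g'(0)^i\pmod{\mm}.
\end{equation}

Suppose first that $g'(0)\equiv1\pmod p$.  For $x\in D$ put
$\delta=g(x)-x$, $a=g'(x)$ and $c=g''(x)/2$.  As in
\cite[Appendix~B]{DZ}, Taylor's theorem and induction give
\[
g^i(x)\equiv x+\delta\sum_{j=0}^{i-1}a^j+c\delta^2\sum_{j=0}^{i-1}j^2
\pmod{p\delta^2}.
\]
If $\delta=0$, then $\Phi_p(x)=\sum_{j<p}a^j$.  So in all cases, mod $p^2$,
\begin{equation}
\label{phip}
\Phi_p(x)\equiv
\begin{cases}
p&\text{if }p\ge5,\\
3-c\delta&\text{if }p=3,\\
1+a+c\delta&\text{if }p=2.
\end{cases}
\end{equation}
The classes of $\delta$ mod $p^2$, of $c$ mod $p$, and (for $p=2$) of $a$
mod $4$ do not depend on $x\in D$.  Hence either $v(\Phi_p)=1$ throughout
$D$, or $v(\Phi_p)\ge2$ throughout $D$.  In the second case, which
requires $p\le3$, we call $g$ {\em exceptional}.  By \eqref{phip}, $g$ is
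not exceptional if $p^2\mid\delta$ and $a\in1+2p\zp$.  In particular,
$g^p$ is never exceptional.

For any invertible $g$, let $r=p$ if $g$ is exceptional, and otherwise
let $r$ be the order of $g'(0)$ mod $p$.  If this order exceeds $1$, then
$p$ is odd and $g$ has a fixed point in $D$, by Hensel's lemma.  So in no
case is $g^r$ exceptional.  Define functions on $D$ by
\[
w_1(x)=v(g(x)-x),\qquad w(x)=v(g^r(x)-x).
\]
Applying \eqref{phi} to $g^r,g^{rp},\dots$ gives
$v(g^{ri}(x)-x)=w(x)+v(i)$.  Also, $\Phi_m$ is a unit when $r\nmid m$.
Therefore the cycle of $g$ through $x$ mod $p^n$ has length
\begin{equation}
\label{period}
\begin{cases}
1&\text{if }n\le w_1(x),\\
r&\text{if }w_1(x)<n\le w(x),\\
rp^{\,n-w(x)}&\text{if }n>w(x).
\end{cases}
\end{equation}

We call $(r,w_1,w)$ the {\em profile} of $g$.  Its {\em core} is the tree
of balls $B\subseteq D$ on which $w$ is at least the level of $B$; these
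are the balls fixed by $g^r$.  On a ball of level $n$, the function
$g^r(x)-x$ is constant mod $p^{n+1}$.  So either all children of a ball
in the core lie in the core, or else the ball is a leaf and $w=n$ on it.
Since $w\ge w_1+1$ when $r>1$, a leaf has period $r$, and by
\eqref{period} its cycle has just one descendant at each later level.
Thus $T(g)$ is the tree of $g$-orbits on the core, with each leaf
continued by a growing ray.

Two profiles are {\em equivalent} if they have the same $r$, and some
isometry of $D$ carries one pair $(w_1,w)$ to the other.  That isometry
matches the cores and preserves periods.  By Lemma~\ref{conjugacy} in the
Appendix, {\em equivalent profiles give isomorphic labeled trees}.


\section{The list of trees}
\label{list}

We can now state the classification.  A {\em weight} is a function
$u:D\to\{1,2,\dots,\infty\}$ which is a nonempty finite sum of functions
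of the forms
\[
v(y-a)\qquad\text{and}\qquad\min\{d\,v(y-a),\,s\},
\]
where $a\in D$, and $d\ge2$ and $s\ge1$ are integers.  A {\em model} is a
pair $(\sigma,u)$, where $\sigma$ is a map of order $r$ from the table
below, and $u$ is a weight satisfying the condition in the same row.
There we write
\[
y_\sigma(x)=x\,\sigma(x)\cdots\sigma^{r-1}(x),\qquad
\rho(x)=u(y_\sigma(x))\quad(x\in D).
\]
\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|p{1.9in}}
&$p$&$r$&$\sigma(x)$&condition\\
\hline
I&any&$1$&$x$&$\rho\ge2$; if $p=2$, then $\min\{\rho,4\}$ is constant on
each class mod $4$\\
II&odd&$1<r\mid p-1$&$\zeta x$, $\zeta\in\zp$ of order $r$&none\\
III&$3$&$3$&$\frac{x+3}{1-x}$&$\rho\ge2$\\
IV&$2$&$2$&$2-x$, $\frac{4-x}{1+x}$, $-x$, or $\frac{-x}{1+x}$&$\rho\ge2$
\end{tabular}
\end{center}
The profile of a model is defined by $w_1=w=\rho$ in row I, and by
\[
w_1(x)=v(\sigma(x)-x),\qquad w=w_1+\rho
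\]
in the other rows.  Its tree $T(\sigma,u)$ is the tree of $\sigma$-orbits
on the core, labeled with their sizes, with each leaf continued by a
growing ray.  The periods of $\sigma$ on the core obey \eqref{period}, so
a series whose profile is equivalent to that of $(\sigma,u)$ has tree
$T(\sigma,u)$.

A {\em basic tree} is the constant ray, the growing ray $1,p,p^2,\dots$,
or the tree of a model.

\begin{theorem}
\label{main}
Let $p$ be any prime.  For a labeled rooted tree $T$, the following are
equivalent.
\begin{enumerate}
\item $T$ is the tree of some $f\in\z[x]$ of degree at least $2$.
\item $T$ is the tree of some $f\in\zp[x]$ of degree at least $2$.
\item The root of $T$ has label $1$; its children have positive integer
labels $k_1,\dots,k_t$, where $t\ge1$ and $k_1+\dots+k_t\le p$; and the
subtree rooted at the $i$th child is a basic tree with its labels
multiplied by $k_i$.
\end{enumerate}
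\end{theorem}

Different models can have the same tree.  As an example, $u(y)=v(y)$ in
row III gives $w(x)=3+v(x-\alpha)$ near each point $\alpha$ of the orbit
$(0,3,-3)$; with $k_1=3$ this produces a $3$-adic orbit of length $9$, as
in \cite[\S10.2]{DZ}.  Here is a sample of the new restrictions, at a
level which the rules of \cite[\S6.3]{DZ} leave open.  Recall that a
cycle {\em splits} if it has $p$ lifts of its own length, and {\em grows}
if it has one lift, $p$ times as long.

\begin{corollary}
Let $p$ be odd and $\deg f\ge2$.  If a $k$-cycle of $f$ mod $p$ splits
and one of its lifts grows, then at most $2p$ of the $k$-cycles mod $p^4$
lying over it split.
\end{corollary}

\begin{proof}
We are in row I, and $w=u$ takes the value $2$.  So $u$ has at most two
summands, and inspecting them gives $u(y)\le v(y-a)+v(y-a')$ for some
$a,a'\in D$.  Hence $u\ge5$ only within two balls of level $3$.
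\end{proof}

Weights enter through the following lemma.  It shows that a core is the
tree of solutions of a congruence in one variable; such trees were
studied by Schmidt and Stewart \cite{SS}.

\begin{lemma}
\label{weights}
The weights are exactly the functions $v(R(y))$ on $D$, for nonzero
$R\in\zp[Y]$ with $p\mid R(0)$.
\end{lemma}

\begin{proof}
Factor $R$.  A factor $p$ contributes $1=\min\{2v(y),1\}$, and a factor
with unit constant term contributes $0$.  Any other irreducible factor
may be taken monic, with roots of positive valuation.  If it is linear it
contributes $v(y-a)$.  If it has degree $d\ge2$ and a root $\beta$,
choose $a\in D$ to maximize $t=v(a-\beta)$.  Then
$v(y-\beta)=\min\{v(y-a),t\}$ on $D$, and likewise for the conjugates of
$\beta$.  So the factor contributes $\min\{d\,v(y-a),dt\}$, where $dt$,
its valuation at $a$, is a positive integer.

Conversely, $\min\{d\,v(y-a),s\}$ is the valuation of $(y-a)^d-p^s$ if
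$d\nmid s$.  If $s=dt$, it is the valuation of $p^sQ((y-a)/p^t)$, where
$Q$ is monic of degree $d$ with no root mod $p$.
\end{proof}


\section{Every tree is on the list}
\label{necessity}

Clearly (1) implies (2) in Theorem~\ref{main}.  To see that (2) implies
(3), we show that $T(g)$ is basic whenever $g$ is invertible and
$g^r\ne x$.

\subsection{If $r=1$}

Since $g(x)-x$ is constant mod $p^2$, either $w=1$ on $D$, and $T(g)$ is
a growing ray, or $w\ge2$ on $D$.  In the latter case $w$ is a weight, by
Weierstrass preparation and Lemma~\ref{weights}.  If moreover $p=2$, then
\eqref{phip} forces $g'\equiv1\pmod4$ on $D$, so $g(x)-x$ is constant mod
$16$ on each class mod $4$.  Thus $g$ has the profile of a model in
row~I.

\subsection{If $r>1$}
\label{plan}

Put $y(x)=x\,g(x)\cdots g^{r-1}(x)$ and $\rho=v(\Phi_r)$, so that
$w=w_1+\rho$.  Although $y$ is not invariant under $g$, it controls
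$\rho$ exactly.

\begin{proposition}
\label{factor}
There is a nonzero $R\in\zp[Y]$ with $p\mid R(0)$ such that $\Phi_r$ is
$R(y(x))$ times a unit of $\zp[[x]]$.
\end{proposition}

\begin{proof}
Let $\beta$ be a root of $\Phi_r$.  Mod $p$, the series $y$ is $x^r$
times a unit, so $y(x)-y(\beta)$ has $r$ roots, counted with
multiplicity.  We claim that these are
$\beta,g(\beta),\dots,g^{r-1}(\beta)$, and that the roots of $\Phi_r$,
with multiplicity, can be partitioned into such $r$-tuples.  Note that
$g^r(x)-x$ divides $y(g(x))-y(x)$.

If $g(\beta)\ne\beta$, then $\beta$ has exact period $r$, because
$\Phi_1,\dots,\Phi_{r-1}$ are units.  The function $y$ is constant on its
orbit.  So is the multiplicity of $g^r(x)-x$, and hence of $\Phi_r$,
since $g^r(g(x))-g(x)$ is a unit times $g^r(x)-x$.

If $g(\beta)=\beta$, put $\lambda=g'(\beta)$.  Then
$\Phi_m(\beta)=\sum_{i<m}\lambda^i$, so $\lambda$ is a primitive $r$th
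root of unity.  Let $\ell\ge2$ be the order of $g^r(x)-x$ at $\beta$.
Comparing coefficients of $(x-\beta)^\ell$ in $g\circ g^r=g^r\circ g$
gives $\lambda^{\ell}=\lambda$, as in \cite[Lemma~1]{DZ}.  So the order
$\ell-1$ of $\Phi_r$ at $\beta$ is a multiple of $r$.  Let $j\le r<\ell$
be the order of $y(x)-y(\beta)$ at $\beta$.  From $y\circ g\equiv y
\pmod{(x-\beta)^\ell}$ we get $\lambda^j=1$, so $j=r$.  This proves the
claim.

Let $p^\mu$ exactly divide $\Phi_r$, and put
$R=p^\mu\prod(Y-y(\beta))$, with one $\beta$ from each tuple.  The $r$th
power of this product is the same product over all roots of $\Phi_r$, so
$R$ is Galois invariant and lies in $\zp[Y]$.  The series $R(y(x))$ and
$\Phi_r$ have the same roots and are divisible by the same power of $p$,
so their ratio is a unit.  Finally, $p\mid R(0)$ because $\Phi_r\in\mm$.
\end{proof}

Thus $\rho=u\circ y$ for a weight $u$.  In the next three subsections we
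find an isometry $\tau$ of $D$ with the following properties.
\begin{enumerate}
\item[(a)] $\psi\tau=\sigma\psi$ for some isometry $\psi$ of $D$ and some
$\sigma$ of order $r$ in the table.
\item[(b)] $v(y(x')-y(x))=\sum_{i=0}^{r-1}v(x'-\tau^i(x))$ for all
$x,x'\in D$; and the same holds with $y_\sigma,\sigma$ in place of
$y,\tau$.
\item[(c)] Some isometry of $D$ preserves $\rho$ and carries $w_1$ to
$v(\tau(x)-x)$.
\end{enumerate}
These suffice.  Indeed, by (a) and (b), the rule
$y_\sigma(\psi(x))\mapsto y(x)$ is a well-defined isometry between two
subsets of $D$.  By Lemma~\ref{extension} it extends to an isometry
$\chi$ of $D$.  Since weights are defined by distances alone, $u\circ\chi$
is a weight, and $\rho=(u\circ\chi)\circ y_\sigma\circ\psi$.  If $r=p$
then $\rho\ge2$, because $g$ is exceptional.  So $(\sigma,u\circ\chi)$ is
a model, and by (c) its profile is equivalent to that of $g$.

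\subsection{If $r>1$ divides $p-1$}

Conjugating by a translation, we may assume from the start that
$g(0)=0$.  Then $y$ is a unit constant times $x^r+\cdots$.  As $p\nmid r$,
it is a unit constant times $z(x)^r$, where $z=x+\cdots\in\zp[[x]]$.  Put
$\psi=z$, $\sigma(x)=\zeta x$ and $\tau=z^{-1}\circ\sigma\circ z$.
Factoring a difference of $r$th powers gives (b), and (c) holds because
$w_1(x)=v(x)=v(\tau(x)-x)$.

\subsection{If $r=p=3$}

By \eqref{phip} we have $w_1=1$, so $g$ cyclically permutes the three
classes mod $9$ in $D$.  Two of the factors of $y(x)$ therefore have
valuation $1$, and the third has valuation at least $2$.  For
$x'\equiv x\pmod9$, expand $y(x')-y(x)$ by changing one factor at a time.
One of the three terms dominates, and we get
\begin{equation}
\label{nine}
v(y(x')-y(x))=2+v(x'-x).
\end{equation}
Hence $y$ maps each class mod $9$ bijectively onto $81\z_3$.  Let
$\tau(x)$ be the point in the class of $g(x)$ with $y(\tau(x))=y(x)$.
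Then $\tau$ is an isometry of order $3$, and \eqref{nine} gives the
identity in (b).  The map $\sigma$ of row III is itself an exceptional
series, and for it this construction returns $\sigma$; so (b) holds in
full.  Under both $\tau$ and $\sigma$, every ball other than $D$ has
period $3$, so Lemma~\ref{conjugacy} gives (a).  Finally, (c) holds
because $v(\tau(x)-x)=1$.

\subsection{If $r=p=2$}

Here $\tau$ need not have the same fixed points as $g$, and we use the
following lemma to compare them.  Note that a series of order $2$ in
$\mm$ is exceptional, since its $\Phi_2$ is zero.

\begin{lemma}
\label{two}
Let $p=2$, and let $g\in\mm$ be exceptional.
\begin{enumerate}
\item[(i)] Either $w_1=1$ on $D$, or on each class mod $4$ in $D$ the
function $w_1$ is $2$ or $1+v(x-\alpha)$, with $\alpha$ in that class.
\item[(ii)] Let $\tau\in\mm$ have order $2$, and let $\rho=v(R(y))$ with
$R\in\z_2[Y]$ and $y\in\mm^2$.  If $\rho\ge2$ and
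$v(g(x)-\tau(x))\ge\rho(x)+1$ on $D$, then some isometry of $D$ preserves
$\rho$ and carries $w_1$ to $v(\tau(x)-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h(x)=g(x)-x$.  Unless $w_1=1$ on $D$, we have $4\mid h$ on $D$,
and then $h'\equiv2\pmod4$ by \eqref{phip}.  So
$v(h(x')-h(x))=1+v(x'-x)$ for $x'\equiv x\pmod4$, and $h$ maps each class
mod $4$ bijectively onto $4+8\z_2$ or $8\z_2$.

(ii) Since $g\equiv\tau\pmod8$ on $D$, the same alternatives in (i) hold
for both.  Suppose they have fixed points $\alpha$ and $\alpha'$ in some
class mod $4$.  Then
\[
1+v(\alpha-\alpha')=v(\tau(\alpha)-\alpha)\ge\rho(\alpha)+1.
\]
If $\alpha\ne\alpha'$, both lie in the ball $\alpha+2^{\rho(\alpha)}\z_2$.
On this ball $y$ is constant mod $2^{\rho(\alpha)+1}$, so $\rho$ is
constant.  Translate each such ball by $\alpha'-\alpha$, and fix all other
points.
\end{proof}

Mod $(2,x)$, the series $y[x,X]$ is $X$ times a unit.  By Weierstrass
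preparation over $\z_2[[x]]$,
\begin{equation}
\label{deck}
y[x,X]=U(x,X)\,(X-\tau(x))
\end{equation}
with $U$ a unit and $\tau\in\mm$.  The left side is symmetric in $x$ and
$X$, so $\tau(\tau(x))=x$; and $\tau\ne x$ because $y'\ne0$.  Putting
$X=g(x)$ in \eqref{deck} shows that $g-\tau$ is a unit times
$y[x,g(x)]=g(x)\Phi_2(x)$.  So Lemma~\ref{two}(ii) gives (c).

By Lemma~\ref{two}(i), there are four possibilities for the function
$v(\tau(x)-x)$ up to isometry: it is $1$, or it is at least $2$ and
$\tau$ has zero, one or two fixed points.  The four maps in row IV
realize these, in order.  This function determines the period of every
ball, so Lemma~\ref{conjugacy} gives (a).  Finally, \eqref{deck} gives
(b), since the same construction applied to $\sigma$, whose $\Phi_2$ is
zero, returns $\sigma$.


\section{Every tree on the list occurs}
\label{sufficiency}

We now show that (3) implies (1) in Theorem~\ref{main}.  We realize each
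basic tree by a power series, glue the series together, and approximate
the result by a polynomial over $\z$.

\subsection{Power series}

The two rays come from $g=0$ and $g=x+p$.  Given a model $(\sigma,u)$,
write $u=v(R)$ as in Lemma~\ref{weights}, and put $y=y_\sigma$ and
$\epsilon=R(y(x))$.  In each row we give a series $g$ whose profile is
equivalent to that of the model; in particular, $g^r\ne x$.

In row I, take $g=x+\epsilon$.  From $u\ge2$ we get $p^2\mid R(0)$ and
$p\mid R'(0)$.  So $g$ has the right profile unless it is exceptional,
which requires $p=2$.  In that event Lemma~\ref{two}(i) and the condition
on $\min\{\rho,4\}$ force $u=2$, and we use $g=x+4$ instead.

In row II, take $g=\zeta x(1+\epsilon)$.  For $x\in D$ we have
$y(g(x))\equiv y(x)\pmod{p\epsilon}$, so $R(y)$ is congruent to
$\epsilon$ mod $p\epsilon$ along the whole orbit of $x$.  Hence
$g^r(x)\equiv x(1+r\epsilon)\pmod{px\epsilon}$, so that $w_1(x)=v(x)$ and
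$w=w_1+\rho$.

In row III, take $g=\sigma+\epsilon$.  For $x\in D$ we have
$9\mid\epsilon$, so $w_1=1$.  Write $g^i(x)=\sigma^i(x)+\epsilon_i$.  By
induction, using \eqref{nine} and $y\circ\sigma=y$, each $\epsilon_i$ is
divisible by $\epsilon$, and
\[
\epsilon_{i+1}\equiv\sigma'(\sigma^i(x))\,\epsilon_i+\epsilon
\pmod{9\epsilon}.
\]
Now $\sigma'(x)=4/(1-x)^2$, $(\sigma^2)'(x)=4/(1+x)^2$ and
$(\sigma^3)'=1$, so
\[
\epsilon_3\equiv\epsilon\left(1+\frac{(1+x)^2}4+\frac{(1-x)^2}4\right)
=\epsilon\,\frac{x^2+3}2\pmod{9\epsilon}.
\]
Thus $v(\Phi_3)=\rho\ge2$, so $g$ is exceptional and $w=1+\rho$.

In row IV, take $g=\sigma+x\epsilon$.  With $X=g(x)$ we have
\[
\Phi_2=1+g[x,X]
=\epsilon+\bigl(1+\sigma[x,X]\bigr)+X\,R[y(x),y(X)]\,y[x,X].
\]
As series in two variables, $1+\sigma[x,X]$ and $y[x,X]$ vanish at
$X=\sigma(x)$.  So at $X=g(x)$ they are divisible by $x\epsilon$, and
$\Phi_2$ is a unit times $\epsilon$.  Thus $g$ is exceptional,
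$w=w_1+\rho$, and Lemma~\ref{two}(ii) with $\tau=\sigma$ gives the
equivalence.

\subsection{Gluing and perturbing}
\label{perturb}

Let $\cA$ be the set of maps $F:\zp\to\zp$ such that $F(a+x)\in\zp[[x]]$
for $x\in D$ and $a=0,\dots,p-1$, with the $\mm$-adic topology on each of
these $p$ series.  By the Chinese remainder theorem $\zp[x]$ is dense in
$\cA$.  Trees and return series are defined for $\cA$ as for polynomials.

Given $T$ as in (3), choose disjoint sets of residues of sizes
$k_1,\dots,k_t$.  For such a set $\{a_1,\dots,a_k\}$, with $g$ the series
just found for the corresponding basic tree, put
\[
F(a_i+x)=a_{i+1}+x\quad(i<k),\qquad F(a_k+x)=a_1+g(x).
\]
On the unused classes let $F$ be constant, equal to one of the chosen
residues.  Then $F\in\cA$ has tree $T$.

To see when a perturbation preserves the tree, let $W\in\zp[[x]]$ be
nonzero and let $B=b+p^n\zp\subseteq D$.  Say that a root $\beta$ of $W$
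is {\em over $B$} if $v(\beta-b)\ge n$.  Write $W(b+p^nt)=p^mW_B(t)$,
where $W_B$ is integral and nonzero mod $p$.  By Weierstrass preparation,
the number $\ell$ of roots over $B$ is the degree of $W_B$ mod $p$.  If
$\ell=0$ then $v(W)=m$ on $B$.  If these roots all equal $\beta$, then
$\beta\in B$ by Galois invariance, and
\begin{equation}
\label{local}
v(W(x))=m+\ell\,\bigl(v(x-\beta)-n\bigr)\qquad(x\in B).
\end{equation}

Fix $n$ so large that, for each invertible return series $g$ of $F$, no
ball of level $n$ has two distinct roots of $g^r(x)-x$ over it.  If
$f\in\cA$ is close enough to $F$, it has the same cycles mod $p$, and its
return series $\tilde g$ are close to the $g$.  So invertibility and $r$
are unchanged.  On each ball of level $n$, the numbers $m$ and $\ell$ for
$g^r(x)-x$, and those for $g(x)-x$, are unchanged as well.  Suppose that
\begin{equation}
\label{coincide}
\text{the roots of $\tilde g^r(x)-x$ over each ball of level $n$ coincide.}
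\end{equation}
Any root of $\tilde g(x)-x$ over that ball is then the same point.  By
\eqref{local}, a translation of each ball makes the profiles of $g$ and
$\tilde g$ agree, so $f$ and $F$ have the same tree.  Condition
\eqref{coincide} is automatic when $\ell\le1$.  It remains to approximate
$F$ by an integer polynomial without breaking up the multiple roots.

\subsection{Integer coefficients}

The multiple roots in $D$ give finitely many periodic orbits of $F$.  Let
$\alpha_0,\dots,\alpha_{c-1}$ be one of them.  Then $c\mid kr$, and
$F^{kr}(x)-x$ vanishes to the same order $\ell\ge2$ at each $\alpha_i$.
The multiplier $\lambda=(F^c)'(\alpha_0)$ satisfies $\lambda^{kr/c}=1$.
The usual average
\[
z(x)=\sum_{j=0}^{kr/c-1}\lambda^{-j}\bigl(F^{cj}(x)-\alpha_0\bigr)
\]
has a simple zero at $\alpha_0$, and $z\circ F^c\equiv\lambda z
\pmod{(x-\alpha_0)^\ell}$.  Let $\phi_i\in\qp[t]$ be the truncation mod
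$t^\ell$ of $F^i\circ z^{-1}$, for $0\le i<c$, and put
$\phi_c(t)=\phi_0(\lambda t)$.  Then $f=F$ satisfies
\begin{equation}
\label{jets}
f(\phi_i(t))\equiv\phi_{i+1}(t)\pmod{t^\ell}\qquad(0\le i<c).
\end{equation}
Conversely, for any $\phi_0,\dots,\phi_{c-1}$ with nonzero linear terms,
\eqref{jets} implies that $f^{kr}(x)-x$ vanishes to order at least $\ell$
at each $\phi_i(0)$.

Let $K\subset\qp$ be the number field generated by the roots of unity in
$\qp$.  It is Galois over $\q$, and dense in $K\otimes\qp=\qp^{[K:\q]}$.
For all the orbits at once, replace the $\phi_i$ by nearby polynomials in
$K[t]$, keeping the relation $\phi_c(t)=\phi_0(\lambda t)$.  We can
arrange that the constant terms $\tilde\alpha_i$ are nonzero, that their
images under all the automorphisms of $K$ are pairwise distinct, and that
their images under nontrivial automorphisms have negative valuation.

Now \eqref{jets} prescribes, with values in $K=\q(\tilde\alpha_i)$, the
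first $\ell$ Taylor coefficients of $f$ at $\tilde\alpha_i$.  For
$f\in\q[x]$, these conditions together amount to one congruence
$f\equiv f_0\pmod P$.  Here $f_0\in\q[x]$, and $P\in\z[x]$ is a product of
powers of the minimal polynomials of the $\tilde\alpha_i$, so $P(0)\ne0$.
Up to a constant, $P=P_1P_2$ in $\zp[x]$, where
$P_1=\prod(x-\tilde\alpha_i)^\ell$ and $P_2\equiv1\pmod p$.

Fix a large $L$.  We construct $f$ in three steps.

First take $f_1\in\zp[x]$ close to $F$.  Its Taylor coefficients at the
$\tilde\alpha_i$ are close to the prescribed ones, and the
$\tilde\alpha_i$ are close to the distinct points $\alpha_i$.  So, if our
approximations are good enough, the Hermite interpolation polynomial
which corrects the errors lies in $p^L\zp[x]$.  After adding it,
$f_1\equiv f_0\pmod{P_1}$.

Next, $p$ is a unit in $\zp[x]/(P_2)$, so this ring equals
$\qp[x]/(P_2)$, and $p^LP_1$ is a unit in it.  Adding an element of
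$p^LP_1\zp[x]$ to $f_1$, we therefore reach a polynomial $f_0+PQ$ with
$Q\in\qp[x]$.  Approximating $Q$ over $\q$ gives $f_2\in\q[x]$ with
$f_2\equiv f_0\pmod P$ and $f_2\equiv f_1\pmod{p^L}$.  Its coefficients
lie in $\z[1/N]$ for some $N$ prime to $p$.

Finally we remove the denominators.  Let $b$ be the largest divisor of
$P(0)$ composed of primes dividing $N$.  Choose a power $M$ of $N$ with
$bN\mid M$ and $M\equiv1\pmod{p^L}$.  Then $\tilde P(x)=P(Mx)/b$ lies in
$\z[x]$ and is an invertible constant mod $N$.  So $p^L\tilde P$ and any
power of $N$ generate the unit ideal of $\z[x]$.  Hence there is
$f\in\z[x]$ with
\[
f(x)-f_2(Mx)/M\in p^L\tilde P\cdot\z[1/N][x],
\]
and by adding a multiple of $p^L\tilde P$ we can make $\deg f\ge2$.

The conjugate $Mf(x/M)$ is congruent to $f_0$ mod $P$, so $f^{kr}(x)-x$
vanishes to order at least $\ell$ at each $\tilde\alpha_i/M$.  These
points are as close as we like to the $\alpha_i$, and $f$ is as close as
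we like to $F$.  So \eqref{coincide} holds, and $f$ has tree $T$.  This
completes the proof of Theorem~\ref{main}.


\section{The tree of a given polynomial}
\label{analysis}

By \eqref{period}, the profiles of the return series give the cycle
lengths mod $p^n$ for all $n$, and we have seen that they determine the
tree.  They can always be computed.

\begin{theorem}
\label{algorithm}
Fix $p$.  There is a polynomial-time algorithm which, given the list of
coefficients of any $f\in\z[x]$ of degree at least $2$, finds the profile
of each invertible return series up to equivalence.  It outputs $r$, a
partition of $D$ into balls, and for each ball the integers $m$ and
$\ell$ in formulas \eqref{local} for $w_1$ and $w$.
\end{theorem}

DesJardins and Zieve suspected \cite[\S8]{DZ} that, in the cases they
omitted, no finite part of the tree determines the rest.  This is true,
so an algorithm for those cases has to use more than the first levels.

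\begin{proposition}
\label{parabolic}
Let $f\in\z[x]$ have degree at least $2$ and a periodic orbit in $\zp$
whose multiplier is a root of unity.  Then for every $n$ there is a
polynomial congruent to $f$ mod $p^n$ whose tree is not isomorphic to
that of $f$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
We find the cycles mod $p$ and the numbers $r$ directly.  Since $kr\le
p^2$, the polynomial $W=g^r(x)-x\in\z[x]$ can be computed in polynomial
time, as can its squarefree part $W_0\in\z[x]$.  The valuation $s$ of the
resultant of $W_0$ and $W_0'$ is polynomially bounded, by Hadamard's
inequality.  If $\beta\ne\beta'$ are roots of $W_0$, then $\beta-\beta'$
divides $W_0'(\beta)$, which divides the resultant.  So
$v(\beta-\beta')\le s$.

Starting from $D$, subdivide each ball over which $W_0$ has at least two
roots, counting these as in Section~\ref{perturb}.  (This kind of
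subdivision is standard in counting roots mod $p^n$; see \cite{KRRZ}.)
At most $\deg W_0$ balls are subdivided at each level, and none beyond
level $s$.  On each final ball, \eqref{local} applies to $W$ and to its
divisor $g(x)-x$, with the same $\beta$, and we read off $m$ and $\ell$.
The position of $\beta$ in the ball does not affect the equivalence class
of the profile.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{parabolic}]
By \eqref{period}, the paths in the tree which have bounded labels and
infinitely many side branches correspond to the orbits of roots
$\alpha\in D$ of the series $g^r(x)-x$.  If $\alpha$ has multiplicity
$\ell$, then by \eqref{local} the branches leaving its path at a large
level $j$ become growing rays at level $\ell j+O(1)$.  So $\ell$ can be
read from the tree.

The given orbit yields such a root $\alpha$.  As $g^r$ is not
exceptional, \eqref{phip} shows that the root of unity $(g^r)'(\alpha)$
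lies in $1+2p\zp$.  It therefore equals $1$, and $\ell\ge2$.  On the
other hand, let $d=\deg f$.  The product of the discriminants of
$h^j(x)-x$, for $j\le p^2$, is a polynomial in the coefficients of a
general $h$ of degree $d$.  It is nonzero at $h=x^d$, so it is nonzero at
some $h\in\z[x]$ of degree $d$ congruent to $f$ mod $p^n$.  In the tree
of this $h$, every $\ell$ equals $1$.
\end{proof}


\section{Several variables}
\label{several}

Finite extensions of $\qp$ and mappings in several variables are both
proposed for study in \cite[\S11]{DZ}.  We do not classify the trees in
that generality, but we can still describe the cycle lengths at all
levels.  Let $\cO$ be the ring of integers of a finite extension of
$\qp$, with uniformizer $\pi$, ramification index $e$, and residue field
of size $q$.  Let $f:\cO^N\to\cO^N$ be given by polynomials over $\cO$,
and let $C(\ell,n)$ be the number of cycles of length $\ell$ of $f$ mod
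$\pi^n$.  We make no assumption on the Jacobian or the periodic points.

\begin{theorem}
\label{rational}
For each $m$ prime to $p$, the series
\[
Z_m(X,Y)=\sum_{n\ge1}\sum_{j\ge0}C(mp^j,n)X^nY^j
\]
is a rational function.  It is zero for all but finitely many $m$.
\end{theorem}

We use the theorem of Igusa, as extended to systems by Meuser \cite{Me}:
if $s_n$ is the number of common zeros mod $\pi^n$ of finitely many
polynomials over $\cO$, then $\sum s_nX^n$ is rational.  Such series
cannot be avoided, since the fixed points of $(x,z)\mapsto(x,z+h(x))$
count the zeros of an arbitrary $h$.  That theorem handles one iterate of
$f$ at a time, and the following exact recursion reduces all the iterates
to finitely many.  For $\xi\in(\cO/\pi)^N$, let $P_\xi(m,n)$ be the
number of fixed points of $f^m$ mod $\pi^n$ which reduce to $\xi$.  Put
$Q=q^{N(e+1)}$.

\begin{proposition}
\label{recursion}
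Suppose that $Q^2\mid m$ and that $f^m$ fixes $\xi$.  Let $J$ be the
Jacobian matrix of $f^m$ mod $\pi$ at $\xi$, and let $\nu$ be the
algebraic multiplicity of $1$ as an eigenvalue of $J$.  Then
$P_\xi(m,n)=q^{\nu(n-1)}$ for $1\le n\le e+1$, and
\[
P_\xi(pm,n+e)=q^{\nu e}P_\xi(m,n)\qquad\text{for all }n\ge1.
\]
\end{proposition}

\begin{proof}
Let $G=f^m$.  Let $E_n$ be the set of points mod $\pi^n$ which reduce to
$\xi$ and are fixed by some $G^{p^j}$.  On the lifts mod $\pi^{n+1}$ of
such a point, $G^{p^j}$ acts as an affine map with linear part $J^{p^j}$.
Split $(\cO/\pi)^N$ into $J$-stable subspaces $V\oplus V'$, with $J-1$
nilpotent on $V$ and invertible on $V'$, and note that
$J^{p^i}-1=(J-1)^{p^i}$.  On $V$ the affine map has $p$-power order.  On
$V'$ each of its $p$-power iterates has exactly one fixed point.  So
every point of $E_n$ has exactly $q^\nu$ lifts in $E_{n+1}$.  In
particular it lifts to a point $x\in\cO^N$ whose reduction mod $\pi^i$
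lies in $E_i$ for every $i$.

Take such an $x$, and let $c\le Q$ be its period under $f$ mod
$\pi^{e+1}$.  Then $c$ divides some $mp^j$, and the $p$-part of $c$
divides $Q$, so $c\mid m$.  Thus $G$ fixes every point of $E_{e+1}$,
which proves the first assertion.

Suppose $G(x)\ne x$, and write $G(x)=x+\pi^wz$, where
$z\not\equiv0\pmod\pi$ and $w\ge e+1$.  With $A=G'(x)$,
\[
G(x+\pi^wt)\equiv x+\pi^w(z+At)\pmod{\pi^{w+e+1}}.
\]
So $0$, and hence its image $z$, has $p$-power period under $t\mapsto
z+At$ mod $\pi^{e+1}$.  Subtracting gives $A^{p^j}z\equiv z
\pmod{\pi^{e+1}}$ for some $j$.  By the chain rule, $A\equiv
A_0^{m/c}\pmod{\pi^{e+1}}$, where $A_0=(f^c)'(x)$.  Thus $z$ mod
$\pi^{e+1}$ is periodic under $A_0$, with a period $c'\le Q$ such that
$cc'\mid mp^j$.  As $cc'\le Q^2$, we get $cc'\mid m$, and so $Az\equiv
z\pmod{\pi^{e+1}}$.  Therefore
\[
G^p(x)\equiv x+p\pi^wz\pmod{\pi^{w+e+1}}.
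\]
It follows that $G^p$ fixes $x$ mod $\pi^{n+e}$ if and only if $G$ fixes
$x$ mod $\pi^n$; this is also true when $G(x)=x$.  Since $E_{n+e}\to E_n$
is $q^{\nu e}$-to-one, the recursion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Fix $\xi$ and $m$, and put $H_j(X)=\sum_{n\ge1}P_\xi(mp^j,n)X^n$.  Lift
$\xi$ to $\cO^N$.  The system $f^{mp^j}(\xi+\pi t)=\xi+\pi t$ has
$q^NP_\xi(mp^j,n)$ solutions $t$ mod $\pi^n$, so each $H_j$ is rational.
For $p^j\ge Q^2$, whether $f^{mp^j}$ fixes $\xi$ mod $\pi$ does not
depend on $j$, and neither does $\nu$.  So for these $j$ either all $H_j$
vanish, or Proposition~\ref{recursion} gives
\[
H_{j+1}=(q^\nu X)^eH_j+\sum_{n=1}^eq^{\nu(n-1)}X^n.
\]
Hence $\sum_jH_j(X)Y^j$ is rational, and so is its sum $S_m(X,Y)$ over
all $\xi$.  M\"obius inversion now gives
\[
Z_m(X,Y)=\frac{1-Y/p}{m}\sum_{d\mid m}\mu(m/d)\,S_d(X,Y/p).
\]

For the last assertion, let $M=Q^2\,(q^N)!\,\prod_{i=1}^N(q^i-1)$.  Then
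$f^M$ fixes every periodic $\xi$, and its Jacobian $J$ there has no
eigenvalues other than $0$ and $1$.  So, in the proof of the Proposition,
$J$ is nilpotent on $V'$, and every periodic lift of a point of $E_n$
lies in $E_{n+1}$.  By induction on $n$, every cycle length divides $M$
times a power of $p$.
\end{proof}


\appendix

\section{Two facts about trees}

The first lemma is a variant of the conjugacy criterion of Gawron,
Nekrashevych and Sushchansky \cite{GNS}.  The second is standard.

\begin{lemma}
\label{conjugacy}
Let $\tau$ and $\tau'$ be automorphisms of rooted trees $S$ and $S'$ with
finitely many nodes at each level.  If some isomorphism $S\to S'$
preserves the periods of all nodes, then some isomorphism $\psi:S\to S'$
satisfies $\psi\tau=\tau'\psi$.
\end{lemma}

\begin{proof}
Let the {\em type} of a node be the isomorphism class of the subtree
rooted there, with nodes labeled by their periods.  Both automorphisms
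preserve types, and the two roots have the same type.  We build $\psi$
level by level so that it preserves types.  Choose a node $B$ from each
orbit at the current level, and let $\ell$ be its period.  The children
of $B$ of a given type have a common period $\ell'$, and $\tau^\ell$
permutes them in cycles of length $\ell'/\ell$.  The node $\psi(B)$ has
equally many children of this type, and ${\tau'}^\ell$ permutes them in
cycles of the same length.  Match these cycles equivariantly, and extend
to the children of $\tau^i(B)$, for $0<i<\ell$, by
$\psi\tau^i={\tau'}^i\psi$.
\end{proof}

\begin{lemma}
\label{extension}
Every isometry between two subsets of $D$ extends to an isometry of $D$.
\end{lemma}

\begin{proof}
It induces an isomorphism between the trees of balls meeting the two
subsets.  Every ball has $p$ children, so this extends level by level to
an automorphism of the tree of all balls in $D$.
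\end{proof}


\end{document}
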